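\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\stage}[2]{\bigskip\noindent\textbf{#1} (#2)\par\medskip\noindent\ignorespaces}

\title{\scshape The optimal budget for $d$-connectivity\\ in the random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of $K_n$ are proposed in a uniformly random order to a player, Builder, who has to accept or discard each of them on the spot. Lichev showed that, for fixed $d\ge2$, Builder can obtain a $d$-connected graph in $(1+o(1))n\log n/2$ rounds with $dn/2+o(n)$ accepted edges. We determine how many edges beyond $dn/2$ are needed, for every $d=d(n)\ge2$ and every number of rounds $t=o(n^2)$ for which success with high probability is possible. The answer is a sum of two explicit terms. For fixed $d$, the first is $(1+o(1))n^2/(4t-2n\log n)$. The second matters only just above the threshold, and is $n$ divided by a tower of $d-1$ exponentials.
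\end{abstract}
\noindent\textbf{MSC class:} 05C80, 05C40

\section{Introduction}

In the random graph process, the edges of $K_n$ arrive one per round in a uniformly random order. For fixed $d\ge 2$, it takes about $n\log n/2$ rounds to reach a $d$-connected graph~\cite{ER61}, although $\lceil dn/2\rceil$ well-placed edges would do. Frieze, Krivelevich and Michaeli~\cite{FKM} asked how much of such a surplus can be avoided without knowing the future. In their model, each arriving edge is proposed to a player called \emph{Builder}, who accepts or discards it irrevocably. A \emph{$(t,b)$-strategy} is a possibly randomised online rule that accepts at most $b$ of the first $t$ edges, and $G_t$ denotes the graph of accepted edges. The aim is that $G_t$ has a given property \emph{asymptotically almost surely} (a.a.s.), that is, with probability tending to $1$ as $n\to\infty$.

\paragraph{Connectivity on a restricted budget: known results.}
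Earlier work concerns fixed $d$. In one group of results, Builder has to finish at the hitting time for minimum degree $d$.
\begin{itemize}
\item A budget of $(o_d+o(1))n$, for an explicit $o_d\in(d/2,3d/4]$, gives minimum degree $d$, and also $d$-connectivity if $d\ge3$~\cite{FKM}.
\item For minimum degree $d\ge2$, Katsamaktsis and Letzter~\cite{KL} lowered this to $(d/2+2^{-d}+o(1))n$.
\end{itemize}
In a second group, Builder has $(1+o(1))n\log n/2$ rounds, and the budget is optimal to first order.
\begin{itemize}
\item A budget of $dn/2+o(n)$ gives minimum degree $d$~\cite{FKM}.
\item Anastos~\cite{Ana} obtained a Hamilton cycle, and so a $2$-connected graph, with $n+O(n/\log\log n)$ edges.
\item Lichev~\cite{Lic} proved that $dn/2+o(n)$ edges give $d$-connectivity for every fixed $d\ge2$, as conjectured in the first version of~\cite{FKM}.
\end{itemize}
The dependence of the budget on $t$ has also been studied for graph factors and powers of Hamilton cycles~\cite{EGNS} and for small subgraphs~\cite{AEPS,FKM}.

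\paragraph{The main result.}
We replace the term $o(n)$ in Lichev's theorem by its true value, allow any deadline $t=o(n^2)$ above the threshold, and let $d$ depend on $n$. Write $q_k(s)=\Prob(\Bin(n-1,s/n)<k)$, and set
\[
T=\frac{2t}{n},\qquad \theta=d+\sqrt{d(1-d/n)(2\log d-3\log\log d)},
\]
\[
x=T-\log n-\theta,\qquad y=-\log\big(nq_d(T)\big).
\]
Thus $\e^{-y}$ is the expected number of vertices of degree less than $d$ in $G(n,T/n)$. Unless $y\to\infty$, even accepting every edge does not give minimum degree $d$ a.a.s.\ (by the second moment method, see Lemma~\ref{lem:second}). Let $\exp_k$ denote the $k$-fold iterated exponential.

\begin{theorem}\label{thm:main}
Let $d=d(n)\ge2$ and $t=t(n)=o(n^2)$ be such that $y\to\infty$. Then $x\to\infty$, and the following holds for every fixed $\eps\in(0,1/4)$.
\begin{enumerate}[(a)]
\item If
\[b\ge \frac{dn}2+(1+\eps)\frac{n}{2x}+\frac{n}{\exp_{d-1}((1/4-\eps)y^2)},\]
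then Builder has a $(t,b)$-strategy for which $G_t$ is a.a.s.\ $d$-connected.
\item If
\[b\le \frac{dn}2+(1-\eps)\frac{n}{2x}+\frac{n}{\exp_{d-1}((1/4+\eps)y^2)},\]
then, for every $(t,b)$-strategy, $G_t$ a.a.s.\ has a vertex of degree less than $d$.
\end{enumerate}
\end{theorem}

In particular, $dn/2+o(n)$ edges suffice throughout this range, however fast $d$ grows. Moreover, at this precision, $d$-connectivity costs no more than minimum degree $d$. In the setting of~\cite{Lic}, the theorem reads as follows.

\begin{corollary}
Fix $d\ge2$ and $c>0$, and let $t=(1+c)n\log n/2$. The optimal budget for $d$-connectivity is
\[\frac{dn}{2}+(1+o(1))\frac{n}{2c\log n}.\]
\end{corollary}

For fixed $d$ and $T=\log n+(d-1)\log\log n+w$ with $1\ll w=O(\log n)$, we have $y=w+O(1)$. The two terms of Theorem~\ref{thm:main} then exchange roles at $w=(2+o(1))\sqrt{\log_{(d+1)}n}$, where $\log_{(d+1)}$ is the $(d+1)$-fold iterated logarithm. At the other end, if $d=o(n)$ and $t=\Omega(n^2)$, then part~(a) with a smaller $t$ shows that any excess over $dn/2$ tending to infinity is enough. We do not treat degrees linear in $n$.

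\medskip\noindent\textbf{Outline of the proof of Theorem~\ref{thm:main}.}
Measure time by the average degree of the proposed graph. An edge is fully useful only if both its ends have degree less than $d$. When $m$ units of degree are missing, such edges arrive at rate at most about $m^2/2n$, so about $n/s$ units are still missing after a period of length $s$. This period cannot start much before time $\theta$, because until then the proposed graph itself misses too many units. It has to stop about $\log n$ before the deadline, so that every unfinished vertex still sees an edge. This leaves $n/x$ units, each of which wastes half an edge.

Close to the threshold, Builder can afford to ignore proposals at an isolated vertex for a total time of only about $y$. It is then best to attach isolated vertices to vertices of degree less than $j$, for $j=1,\dots,d$ in turn. Each step lasts roughly the reciprocal of the proportion of isolated vertices left by the previous one, which produces the tower. Section~\ref{sec:lower} proves both lower bounds.

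The strategy in Section~\ref{sec:strategy} brings almost all degrees to $d-1$ or $d$ by time $\theta+o(x)$, runs one long greedy matching, and lets the remaining vertices take the next edges they see. In Section~\ref{sec:conn} we show that the resulting graph is random enough to be $d$-connected. Greedy matchings followed by a completion phase already appear in~\cite{Lic}, greedy filling of degrees in~\cite{FKM}, and greedy merging of paths in~\cite{Ana}. The special role of isolated vertices near the threshold was noticed in~\cite{KL}. Splitting a lower bound into a building period and a waiting period goes back to~\cite{KLS}.

\medskip\noindent\textbf{Notations.}
We write $a_+=\max(a,0)$ and $\sigma=\sqrt{d/\log d}$. For a graph $G$, $\Delta(G)$ is its maximum degree, $G\setminus W$ is obtained by deleting the vertex set $W$, and $N_G(S)$ is the set of vertices outside $S$ with a neighbour in $S$. An edge is \emph{fresh} if it has not been proposed yet. The assumptions of Theorem~\ref{thm:main} are in force throughout, and $n$ is large. By passing to subsequences, we assume that $d$ is constant or tends to infinity, and that each case distinction below has the same outcome for all $n$.

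\section{Preliminaries}

We work in continuous time. Each edge of $K_n$ is proposed at an independent uniform time in $[0,n]$. Let $\Gamma_s\sim G(n,s/n)$ and $B_s$ be the graphs of edges proposed and accepted by time $s$, respectively. Given the past, each fresh edge is proposed at rate $1/(n-s)$. Builder can simulate this model by sampling the ordered proposal times privately. A.a.s.\ round $t$ occurs between times $T-1$ and $T+1$, and changing $T$ by $O(1)$ changes $x$ and $y$ by $O(1)$ (see Lemma~\ref{lem:q}). Hence it suffices to prove (a) with deadline $T+1$ and (b) with deadline $T$.

Some of our estimates hold only as long as an a.a.s.\ property of the past does. In such cases we stop the analysis when the property first fails, and bound probabilities of events intersected with the event that it does not fail.

\begin{lemma}[see Chapter~2 in \cite{JLR}]\label{lem:chernoff}
If $X$ is a sum of independent Bernoulli variables with $\E X=\mu$, then, for $a\ge0$,
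\[\Prob(X\le\mu-a)\le \e^{-a^2/(2\mu)}\qquad\text{and}\qquad \Prob(X\ge\mu+a)\le \e^{-a^2/(2\mu+2a/3)}.\]
\end{lemma}

In particular, for any given $s=s(n)$, a.a.s.
\begin{equation}\label{eq:maxdeg}
\Delta(\Gamma_s)\le4\max(s,\log n).
\end{equation}
The next three lemmas collect what we need about binomial tails and about our parameters.

\begin{lemma}\label{lem:q}
For $8\le s\le n/2$, $0\le a\le s$ and $1\le k\le n/2$,
\[q_k(s)\le s^k\e^{-s},\qquad q_k(s-a)\le \e^{an/(n-s)}q_k(s),\qquad q_{k-1}(s)\le \frac{2k}{s}q_k(s).\]
\end{lemma}
\begin{proof}
Let $X\sim\Bin(n-1,s/n)$. Then $q_k(s)\le s^{k-1}\E s^{-X}\le s^{k-1}\e^{2-s}$. Replacing $s$ by $s-a$ multiplies each $\Prob(X=i)$ by at most $(1+a/(n-s))^n$. Finally, $\Prob(X=i-1)/\Prob(X=i)\le 2k/s$ for $1\le i\le k$.
\end{proof}

\begin{lemma}\label{lem:moderate}
Suppose that $1\ll d\ll n$, $s=d+O(d^{0.6})$ and $0\le K=O(\log d)$. Let $X\sim\Bin(n-1,s/n)$ and $c=s-(\theta-d)-K\sigma$. Then
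\[\Prob(X\le c)\ge \e^{-O(K+1)}\sigma^{-2}\qquad\text{and}\qquad \E(c-X)_+=O(\e^{-K}/\sigma).\]
\end{lemma}
\begin{proof}
The variance of $X$ is $\nu=(1+O(d^{-0.4}))d(1-d/n)$. With $z_0=\sqrt{2\log d-3\log\log d}$, we have
\[z:=\frac{\E X-c}{\sqrt\nu}=z_0+(1+o(1))\frac{K}{\sqrt{\log d}}+O(d^{-1/3}).\]
So $z=\Theta(\sqrt{\log d})$ and $K-o(1)\le(z^2-z_0^2)/2\le O(K+1)$. By the de Moivre--Laplace theorem \cite[Theorem~1.6]{Bol}, $\Prob(X\le\E X-w\sqrt\nu)=\Theta(\e^{-w^2/2}/w)$ for $1\ll w\ll\nu^{1/6}$. Since $\e^{-z_0^2/2}=(\log d)^{3/2}/d$, the first claim follows. Integrate this estimate over $w\in[z,3z]$, and the bound $\e^{-w^2/3}$ from Lemma~\ref{lem:chernoff} over $w>3z$. This gives $\E(c-X)_+=O(\sqrt d\,\e^{-z^2/2}/z^2)$, and so the second claim.
\end{proof}

\begin{lemma}\label{lem:param}
We have $\max(\log n,d-1)\le T\le\log n+y+d\log T$ and $\sigma\ll x\ll n$. In particular, $d=o(n)$ and $d\le x^3$. If $d\le\log^4n$, then $x=\Omega(d^{0.61}\log\log n)$.
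\end{lemma}
\begin{proof}
Recall that $q_d(T)=o(1/n)$. The lower bounds on $T$ follow from $q_d(T)\ge(1-T/n)^n$ and $q_d(T)\ge1-T/d$. The upper bound follows from Lemma~\ref{lem:q}. Also, $x\le T=o(n)$.

Suppose that $d>\log^4n$. For fixed $K\ge1$, Lemma~\ref{lem:moderate} gives $q_d(\theta+(K-1)\sigma)=\Omega(\sigma^{-2})\gg1/n$. Hence $T-\theta\gg\sigma\gg\log n$, as required.

Suppose that $d\le\log^4n$. It suffices to prove the last claim, for which we may assume $T\le\log^5n$. Put $k=d-1$ and $u=T/k\ge1$. From $1/n\ge q_d(T)\ge(1-o(1))\e^{-T}T^k/k!$ and Stirling's formula,
\[T\ge\log n+k+k\log u-O(\log d).\]
Thus $x\ge k\log u-O(\sqrt{d\log d})$ and $(u-1)^2/2\ge u-1-\log u\ge(\log n)/(2k)$. If $k\le\sqrt{\log n}$, this gives $\log u\ge\frac14\log\log n$. Otherwise it gives $k\log u\ge k^{5/8}/2$, while $\log\log n\le2\log k$. The claim follows in both cases.
\end{proof}

\begin{lemma}\label{lem:second}
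Keep each edge of a graph independently with probability $p\le1/2$. Let $X$ count the vertices of a given set whose resulting degree is at most $k$. Then $\mathrm{Var}\,X\le\E X+2p(\E X)^2$. In particular, $\Prob(X\le\E X/2)\le4/\E X+8p$.
\end{lemma}
\begin{proof}
Let $A_u$ be the event that $u$ has degree at most $k$. For $v\ne u$, let $A'_u$ be the same event with the edge $uv$ ignored. Then $A_u\subseteq A'_u$, the event $A'_u$ is independent of $A_v$, and $\Prob(A_u)\ge(1-p)\Prob(A'_u)$. Hence $\Prob(A_u\cap A_v)\le(1+2p)\Prob(A_u)\Prob(A_v)$. Now sum over $u,v$ and use Chebyshev's inequality.
\end{proof}

The following lemma is the source of the term $n/2x$ in both directions.

\begin{lemma}\label{lem:death}
Let an adapted integer-valued process start at $m_0$ and move by jumps of $-2$. Let $1\ll m_1\le m_0$ and $\lambda>0$, and let $\zeta$ be the time it takes to reach a value at most $m_1$. Each of the following holds with probability $1-O(m_1^{-1/2})$.
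\begin{enumerate}[(i)]
\item If the jump rate in each state $m>m_1$ is at most $\lambda m^2/2n$, then $\lambda\zeta\ge(1-m_1^{-1/4})n/m_1-n/m_0$.
\item If this rate is at least $\lambda m^2/2n$, then $\lambda\zeta\le(1+m_1^{-1/4})n/m_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a sum of independent exponential variables with means $2n/m^2$, one for each $m\in(m_1,m_0]$ of the same parity as $m_0$. It bounds $\lambda\zeta$ stochastically from below in (i) and from above in (ii). Its mean is $n/m_1-n/m_0+O(n/m_1^2)$ and its variance is $O(n^2/m_1^3)$, so Chebyshev's inequality applies.
\end{proof}

As is customary, a random graph is called \emph{$\beta$-spread} if it contains each fixed edge set $F$ with probability at most $\beta^{|F|}$. We need two sources of spread graphs.

\begin{lemma}\label{lem:lists}
Suppose that, at each time, some vertices $u$ hold a list of at least $n/11$ fresh edges at $u$, determined by the past. A proposed edge is \emph{credited} to each vertex whose list contains it. If no vertex is credited more than $d$ times, then the graph of credited edges is $(44d/n)$-spread.
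\end{lemma}
\begin{proof}
For each $f\in F$, prescribe an end $u$ and an index $i\le d$ such that $f$ is to be the $i$-th edge credited to $u$. There are at most $(2d)^{|F|}$ prescriptions; fix one. Call a vertex \emph{due} if it holds a list and its next credited edge is prescribed. Consider the successive moments at which an edge from the list of a due vertex is proposed. If $a$ vertices are due at such a moment, the proposed edge is uniform among at least $an/22$ edges, of which at most $a$ agree with the prescription. To fulfil the prescription, the first $|F|$ such moments must occur and agree with it. This has probability at most $(22/n)^{|F|}$.
\end{proof}

\begin{lemma}\label{lem:greedy}
On a set of $m_0\in[n/2,n]$ vertices, forbid the edges of a graph of maximum degree at most $\sqrt n$. Build a matching by repeatedly adding a uniformly random allowed edge between two unmatched vertices. This matching is $O(1/n)$-spread.
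\end{lemma}
\begin{proof}
Number the steps from $0$, so that $m_i=m_0-2i$ vertices are unmatched before step $i$. Let $I$ be the first index with $m_I\le10\sqrt n$. Given a matching $F$, prescribe $i_f\in\{0,\dots,I\}$ for each $f\in F$. A value $i_f<I$ means that $f$ is added at step $i_f$, and $i_f=I$ means that both ends of $f$ are unmatched before step $I$. Let $a_i=2|\{f:i_f>i\}|$. We may assume that $a_i\le m_i$ and that the values $i_f<I$ are distinct.

Step $i<I$ avoids $a_i$ given unmatched vertices with probability at most
\[\frac{\binom{m_i-a_i}{2}+a_i\sqrt n}{\binom{m_i}2}\le\exp\left(-\frac{2a_i}{m_i}+O\Big(\frac{a_i\sqrt n}{m_i^2}\Big)\right).\]
It adds a given edge with probability at most $3/m_i^2\le(3\e^2/m_i^2)\e^{-2a_i/m_i}$. Moreover, $\sum_{i<j}2/m_i=\log(m_0/m_j)+O(1)$ and $\sum_{i<I}\sqrt n/m_i^2=O(1)$. In the product of these bounds over all steps, an edge $f$ with $i_f=j<I$ therefore contributes a factor $O(m_j^{-2}(m_j/m_0)^2)=O(n^{-2})$. An edge with $i_f=I$ contributes $O((m_I/m_0)^2)=O(1/n)$. Summing over the prescriptions proves the lemma.
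\end{proof}

The last lemma of this section is deterministic. It is in the spirit of the detection sets and sample sets for small separators in~\cite{FM,KSS}.

\begin{lemma}\label{lem:pieces}
Fix $j\ge0$ and $\eta>0$, and let $k=\lceil\eta n\rceil$. Every graph $G$ on at most $n$ vertices has a family $\mathcal X$ of $O_{j,\eta}(1)$ vertex sets, each of size at least $k$, with the following property. Whenever $|W|\le j$, every component of $G\setminus W$ with more than $(2j+1)k$ vertices contains a member of $\mathcal X$.
\end{lemma}
\begin{proof}
Take a rooted spanning tree of each component of $G$. While a tree has more than $k$ vertices, choose a deepest vertex $r$ with at least $k$ proper descendants, and remove subtrees rooted at children of $r$ with between $k$ and $2k$ vertices in total. We obtain at most $1/\eta$ disjoint sets $X_i$ and vertices $r_i$ such that $G[X_i\cup\{r_i\}]$ is connected. These sets miss at most $k$ vertices of each component. Let $\mathcal X$ consist of the sets $X_i$ and, if $j\ge1$, of the families given by induction for $j-1$ and the graphs $G\setminus\{r_i\}$.

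A component $S$ as in the statement meets some $X_i$ disjoint from $W$. If $r_i\notin W$, then $X_i\subseteq S$. Otherwise the induction hypothesis for $G\setminus\{r_i\}$ applies.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Fix a strategy with budget $b$ as in Theorem~\ref{thm:main}(b), and put $\Lambda=\exp_{d-1}((1/4+\eps)y^2)$. Builder \emph{succeeds} if $B_T$ has minimum degree at least $d$. For $j\ge1$, let
\[D_j(s)=\sum_v(j-\deg_{B_s}(v))_+\qquad\text{and}\qquad W_j(s)=\sum_v(\deg_{B_s}(v)-j)_+.\]
The function $W_j$ is nondecreasing, and success implies
\begin{equation}\label{eq:waste}
W_d(T)\le2b-dn\le(1-\eps)\frac nx+\frac{2n}{\Lambda}.
\end{equation}

Given $j$ and a starting time, let $Y$ be equal to $D_j$ at that time, and decrease by $2$ whenever Builder accepts an edge with both ends of degree less than $j$. Then
\begin{equation}\label{eq:Y}
D_j\le Y\le D_j+W_j.
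\end{equation}
In particular, at most $Y$ vertices have degree less than $j$. So, up to time $T$, Lemma~\ref{lem:death}(i) applies to $Y$ with $\lambda=n/(n-T)$. Part (b) follows from the next two lemmas.

\begin{lemma}
If $\Lambda\ge4x/\eps$, then Builder a.a.s.\ fails.
\end{lemma}
\begin{proof}
Let $s_-=0$ if $d$ is constant, and $s_-=\theta$ otherwise. A.a.s.\ $D_d(s_-)\gg n/x$. This is clear for constant $d$. For $d\to\infty$, Lemma~\ref{lem:moderate} with $K=1$ and Lemma~\ref{lem:second} show that a.a.s.\ $\Gamma_\theta$ has $\Omega(n/\sigma^2)$ vertices of degree at most $d-\sigma$, and $n/\sigma\gg n/x$.

Let $s_+=\min\{T,\,T-\log n+\log(dx^2)\}$, so that $0<s_+-s_-\le(1+o(1))x$. Apply Lemma~\ref{lem:death}(i) from time $s_-$, with $j=d$ and $m_1=(1-\eps/4)n/x$. By~\eqref{eq:Y}, a.a.s.\ $D_d(s_+)+W_d(s_+)\ge(1-\eps/4)n/x$. By~\eqref{eq:waste}, success requires $W_d(s_+)\le(1-\eps/2)n/x$. We may therefore assume that at least $\eps n/(4dx)$ vertices have degree less than $d$ at time $s_+$.

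If $s_+=T$, Builder has failed. Otherwise $dx^2<n$, and so $T\le n^{2/3}$ by Lemma~\ref{lem:param}. Each of these vertices then receives no proposal in $(s_+,T]$ with probability at least $(1-o(1))dx^2/n$. The expected number of such vertices is $\Omega(x)$, so a.a.s.\ there is one by Lemma~\ref{lem:second}.
\end{proof}

\begin{lemma}
If $\Lambda<4x/\eps$, then Builder a.a.s.\ fails.
\end{lemma}
\begin{proof}
Since $\Lambda\ge\max(\e^y,2^d)$, we have $y,d=O(\log T)$. By Lemma~\ref{lem:param}, $T=(1+o(1))\log n$, and so $y$, $d$ and $\log\Lambda$ are all $O(\log\log n)$. Put $y'=(1+\eps/2)y$. Let $Z_s=D_1(s)$ be the number of isolated vertices of $B_s$, and let $\alpha_j(s)$ be the proportion of vertices of degree at least $j$. We claim that a.a.s.\ either Builder fails or, for all integers $0\le s\le s'\le(\log\log n)^2$ and $2\le j\le d$,
\begin{align}
Z_s&\le n\e^{y'-s},\label{eq:A}\\
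Z_s+W_1(s)&\ge n/(s+2),\label{eq:B}\\
Z_{s'}&\ge\tfrac13Z_s\e^{-(s'-s)},\label{eq:C}\\
Z_{s'}+W_j(s')&\ge\tfrac13Z_s\e^{-(1-\alpha_j(s))(s'-s)}.\label{eq:D}
\end{align}

Condition on the past at the first $s$ violating~\eqref{eq:A}, if there is one. Each isolated vertex receives fewer than $d$ proposals in $(s,T]$ with probability at least $q_d(T-s+1)\ge(1-o(1))\e^{s-1}q_d(T)$. Here we compared the binomial probabilities term by term, using $ds=o(T)$. The expected number of such vertices is $\Omega(\e^{y'-y})$, so Builder a.a.s.\ fails by Lemma~\ref{lem:second}.

Inequality~\eqref{eq:B} follows from~\eqref{eq:Y} with $j=1$, and Lemma~\ref{lem:death}(i) with $m_0=n$ and $m_1=n/(s+2)$. For~\eqref{eq:C}, apply Lemma~\ref{lem:second} to the isolated vertices of $B_s$ that receive no proposal in $(s,s']$. The case $s=0$ shows that all the expectations involved are $n^{1-o(1)}$. For~\eqref{eq:D}, count instead the isolated vertices of $B_s$ that receive no proposal to a vertex of degree less than $j$ in $B_s$. Each of them stays isolated or adds at least $1$ to $W_j$. These three estimates have error probabilities $O(n^{-1/3})$, so a union bound proves the claim.

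Assume \eqref{eq:A}--\eqref{eq:D}. Let $u_2=\lfloor(1/4+\eps)y^2\rfloor$ and $u_{j+1}=\lfloor\e^{u_j}\rfloor$ for $j\ge2$, so that $u_d\le\log\Lambda$. We prove by induction that
\begin{equation}\label{eq:ind}
W_j(u_j)\ge n\e^{y'-u_j}\qquad\text{for }2\le j\le d.
\end{equation}

Let $u_1$ be the first integer with $Z_{u_1}\le n/y^2$. By~\eqref{eq:A} and~\eqref{eq:C}, $1\ll u_1\le2y$ and $Z_{u_1}\ge n/(9y^2)$. If $W_2(u_1)\ge n/y^2$, then~\eqref{eq:ind} holds for $j=2$. Otherwise~\eqref{eq:B} gives $\alpha_2(u_1)=(W_1(u_1)-W_2(u_1))/n\ge(1-o(1))/u_1$. Hence
\[u_1+\alpha_2(u_1)(u_2-u_1)\ge u_1+(1-o(1))\frac{u_2}{u_1}\ge(2-o(1))\sqrt{u_2}\ge(1+\eps)y.\]
By~\eqref{eq:D}, $Z_{u_2}+W_2(u_2)\ge n\e^{(1+\eps)y-u_2}/(27y^2)\ge2n\e^{y'-u_2}$. Together with~\eqref{eq:A}, this proves the case $j=2$.

Now assume~\eqref{eq:ind} for some $j<d$. If $W_{j+1}(u_j)\ge W_j(u_j)/2$, then it holds for $j+1$. Otherwise $\alpha_{j+1}(u_j)\ge\e^{y'-u_j}/2$, and so $\alpha_{j+1}(u_j)(u_{j+1}-u_j)\ge\e^{y'}/4$. By~\eqref{eq:C} and~\eqref{eq:D},
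\[Z_{u_{j+1}}+W_{j+1}(u_{j+1})\ge\frac n9\exp\big(\e^{y'}/4-u_{j+1}\big)\ge2n\e^{y'-u_{j+1}},\]
and~\eqref{eq:A} completes the induction.

Thus $W_d(T)\ge\e^yn/\Lambda$. The right-hand side of~\eqref{eq:waste} is $O(n/\Lambda)$, so Builder fails.
\end{proof}

\section{Proof of the upper bound: the strategy}\label{sec:strategy}

Fix a small $\eps>0$, and put
\[R=\frac nx+\frac{n}{\exp_{d-1}((1/4-\eps)y^2)},\qquad\text{so that }1\ll R\ll n.\]
We show that a.a.s.\ Builder obtains a $d$-connected graph by time $T+1$ with at most
\begin{equation}\label{eq:budget}
\frac{dn}2+\frac n{2x}+4\eps R
\end{equation}
edges. Part (a) follows by decreasing $\eps$ and stopping if the budget runs out.

In Stages 1--3, Builder constructs a graph $H$. Write $\delta(v)=d-\deg_H(v)$. Initially all vertices are \emph{active}, and only edges between active vertices are added to $H$. From time to time some vertices \emph{retire}. A retiring vertex $v$ makes $\delta(v)_+$ \emph{requests}, which means that Builder accepts the next $\delta(v)_+$ edges proposed at $v$. These edges, the \emph{answers}, do not belong to $H$. An edge may answer one request at each of its ends. The edges of $H$ and the answers number at most
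\begin{equation}\label{eq:count}
\frac{dn}2+\frac12\sum_v|\delta(v)|.
\end{equation}
We speak of the \emph{sparse case} if $x\ge d^3$, and of the \emph{dense case} otherwise. In the dense case, $d\to\infty$.

\stage{Stage 1: dealing with the slowest vertices.}{until time $s_1\le\theta+o(x)$}
\emph{Sparse case.} Let $y_0=\min(y,\log x)$, $a_1=(1/4-\eps)y_0^2$ and $a_{j+1}=\e^{a_j}$. The stage has $d$ steps. Step $1$ lasts for time $y_0/2$, and step $j\ge2$ for time $(1+\eps)a_{j-1}$. In step $j$, Builder accepts the edges that join an isolated vertex to a vertex of degree less than $j$. The stage is cut off at time $4\log x$ if it has not ended before. At its end, time $s_1$, the isolated vertices retire. Put $h_0=d-1$.

\medskip\noindent\emph{Dense case.} Let
\[s_0=d-d^{0.6},\qquad s_1=\theta+2\sigma\log(x/\sigma),\qquad L=s_1-s_0,\qquad h=\lceil d^{0.45}\rceil.\]
As $\sigma\ll x<d^3$, we have $s_1=\theta+o(x)$, $s_1-d=\Theta(\sqrt{d\log d})$ and $L=(1+o(1))d^{0.6}$. Until time $s_0$, Builder accepts every edge. Let $X_v=\deg_{\Gamma_{s_0}}(v)$, and set
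\[\xi_v=\min\{(X_v+L-d+3h)_+,\,d^{0.54}\},\qquad\mu=\frac1n\sum_v\xi_v.\]
Roughly, $\xi_v$ is the number of edges that $v$ should discard to end with degree $d-3h$. During $(s_0,s_1]$, Builder discards a proposed edge $uv$ with probability $\min\{1,\xi_u\xi_v/(\mu L)\}$, read as $0$ if $\mu=0$, and accepts it otherwise. At time $s_1$, the vertices with $\delta(v)\notin[2h,4h]$ retire. Put $h_0=4h$.

\begin{lemma}\label{lem:stage1}
In both cases, the following holds a.a.s.\ at time $s_1$.
\begin{enumerate}[(i)]
\item There are $o(n)$ retired vertices, and the sum of $|\delta(v)|$ over them is $o(R)$.
\item All active vertices satisfy $0\le\delta(v)\le h_0$. All but $o(n)$ of them satisfy $\delta(v)\ge h_0/2$, and even $\delta(v)=h_0$ in the sparse case.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof in the sparse case]
Let $z_1=2(1+\eps)/y_0$ and $z_j=a_j^{-1-\eps/4}$ for $j\ge2$. We claim that a.a.s.\ each completed step $j$ leaves at most $z_jn$ isolated vertices. In step 1, all edges between isolated vertices are fresh, so this follows from Lemma~\ref{lem:death}(ii).

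At the start of step $j\ge2$, all degrees are less than $j$. Each edge accepted in this step uses up an isolated vertex and creates at most one vertex of degree $j$. So, by~\eqref{eq:maxdeg} and the claim for $j-1$, an isolated vertex gains an edge at rate at least $1-z_{j-1}-O(\log n/n)$. It stays isolated throughout the step with probability at most $a_j^{-1-\eps/2}$. Since $\sum_ja_j^{-\eps/4}=o(1)$, Markov's inequality proves the claim.

Next,
\[\frac{y_0}2+\sum_{j\ge1}(1+\eps)a_jz_j\le\frac{y_0}2+(1+\eps)^2\Big(\frac12-2\eps\Big)y_0+o(1)\le(1-\eps)y_0+o(1).\]
The same rate estimates therefore give, for each vertex $v$,
\begin{equation}\label{eq:survive}
\Prob(v\text{ is isolated at time }s_1)\le\exp\big(-s_1+(1-\eps)y_0+o(1)\big).
\end{equation}
If the stage is cut off, this is $O(x^{-3})$. Then a.a.s.\ at most $n/x^2$ vertices retire, and the sum in (i) is at most $dn/x^2=o(R)$. If the stage is not cut off, then $a_1\le4\log x$, so $y_0=y$ and $n/a_d\le R$. The sum is then at most $dz_dn=o(R)$, because $a_d\ge2^{d-1}a_1$. Finally, all degrees are at most $d$, and all but $2z_1n=o(n)$ of them are equal to $1$. This gives (ii).
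\end{proof}

\begin{proof}[Proof in the dense case]
Since $\Prob(\xi_v<2\sqrt d)=o(1)$, a.a.s.\ $\mu\ge\sqrt d$ and only $o(n)$ vertices have $\xi_v=0$. In particular, $\xi_u\xi_v/(\mu L)<1$ for all $u,v$. Also, a.a.s.\ every $v$ satisfies
\begin{equation}\label{eq:nonnbr}
\sum_{u\ne v,\ uv\notin\Gamma_{s_0}}\xi_u=(n-s_0)\big(\mu+O(d^{0.05})\big).
\end{equation}
Indeed, condition on $\Gamma_{s_0}\setminus\{v\}$, and compute numbers $\xi'_u$ from the degrees in this graph in the same way as $\xi_u$. Then $\sum_{u\ne v}\xi'_u=n\mu+O(n)$. The left-hand side of~\eqref{eq:nonnbr} is obtained by including each $\xi'_u$ independently with probability $1-s_0/n$. By Hoeffding's inequality~\cite{Hoe}, it deviates from its mean by more than $d^{0.54}\sqrt{n\log n}=O(nd^{0.05})$ with probability at most $2n^{-2}$.

Given $\Gamma_{s_0}$ with these properties, $\deg_H(v)-X_v$ is a sum of independent Bernoulli variables. If $|X_v-s_0|\le d^{0.7}$, its mean is
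\[L\,\frac{n-1-X_v}{n-s_0}-\xi_v\big(1+O(d^{0.05}/\mu)\big)=L-\xi_v+O(d^{0.3}).\]
Call $v$ \emph{bad} if $|\deg_H(v)-(X_v+L-\xi_v)|>h$. By Lemma~\ref{lem:chernoff},
\begin{equation}\label{eq:bad}
\Prob(v\text{ is bad})\le\e^{-\Omega(d^{0.3})}\qquad\text{and}\qquad\Prob(\xi_v=d^{0.54})\le\e^{-\Omega(d^{0.08})}.
\end{equation}
As $\E\delta(v)^2=O(d^2)$ and $x<d^3$, the Cauchy--Schwarz inequality shows that vertices of these two kinds contribute $o(n/x)$ to the expectation of $\sum_v|\delta(v)|$.

Any other retired vertex has $\xi_v=0$, and hence $0\le\delta(v)\le2(d-L-X_v)$. Lemma~\ref{lem:moderate} with $s=s_0$ and $K=2\log(x/\sigma)$ gives $\E(d-L-X_v)_+=O(\sigma/x^2)=o(1/x)$. Now (i) follows from Markov's inequality, and (ii) holds by the choice of the retired vertices.
\end{proof}

\stage{Stage 2: levelling the degrees.}{until time $s_2=s_1+O(h_0+\log^2x)$}
Let $h_{j+1}=\lfloor h_j/2\rfloor$, and define $J=O(\log x)$ by $h_J=1$. The stage has $J$ steps, so it is empty if $d=2$. Step $j\in\{1,\dots,J\}$ lasts for time $C_0(h_{j-1}+\log x)$, where $C_0$ is a large absolute constant. During this step, let $U$ be the current set of active vertices with $\delta(v)>h_j$.
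\begin{itemize}
\item While $|U|\ge n/10$, Builder accepts the edges inside $U$.
\item Once $|U|<n/10$, Builder accepts the edges that join a vertex of $U$ to an active vertex $v$ with $\delta(v)>h_{j+1}$.
\end{itemize}
At the end of the step, the vertices still in $U$ retire. Note that $s_2=O(x^{1/3})$ in the sparse case, and that $s_2\le\theta+o(x)$ in both cases.

\begin{lemma}\label{lem:stage2}
A.a.s., throughout Stage 2, every vertex of $U$ lies in at least $n/11$ fresh edges that Builder would add to $H$. Moreover, a.a.s.\ at most $n/x^5$ vertices retire in this stage, and at time $s_2$ all active vertices have $\delta(v)\in\{0,1\}$, with $\delta(v)=1$ for at least $n/2$ of them.
\end{lemma}
\begin{proof}
Suppose that at most $n/10$ vertices have retired so far. By Lemma~\ref{lem:stage1} and induction, at the start of step $j$ all active vertices satisfy $0\le\delta(v)\le h_{j-1}$. Apart from the $o(n)$ exceptions in that lemma, they also satisfy $\delta(v)\ge h_j$, and this remains so until the second rule takes over.

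Under the second rule, at most $(h_{j-1}-h_j)n/10\le3(h_j-h_{j+1})n/10$ edges are accepted, each with at most one end outside $U$. So at most $3n/10$ vertices drop from $h_j$ to $h_{j+1}$, and at least $n/2$ active vertices keep $\delta(v)>h_{j+1}$. By~\eqref{eq:maxdeg}, under either rule, each vertex of $U$ lies in at least $n/11$ fresh acceptable edges.

Such a vertex gains edges at rate at least $1/11$. For $C_0$ large, it is still in $U$ at the end of the step with probability at most $x^{-6}$. As $J=o(x)$, Markov's inequality shows that a.a.s.\ at most $n/x^5$ vertices retire. This justifies the initial assumption. The last claim follows from $h_J=1$ and $h_{J+1}=0$.
\end{proof}

The vertices retired in Stage 2 contribute at most $dn/x^5=o(R)$ to $\sum_v|\delta(v)|$.

\stage{Stage 3: the long greedy matching.}{until time $s_3=T-\log n-\eps x$}
Now let $U$ be the current set of active vertices with $\delta(v)=1$. Builder accepts all edges inside $U$, except, when $d=2$, those that close a cycle in $H$. At time $s_3$, the vertices of $U$ retire.

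\begin{lemma}\label{lem:stage3}
A.a.s.\ $|U|\le(1+2\eps)n/x$ at time $s_3$.
\end{lemma}
\begin{proof}
Fix $\eta>0$ much smaller than $\eps$. We show that a.a.s.\ $U$ spans at most $2\eta|U|^2$ edges of $\Gamma_{s_2}$ for as long as $|U|\ge n/x$. An edge inside $U$ proposed after time $s_2$ would have been accepted, unless it is one of at most $|U|/2$ edges excluded when $d=2$. So Lemma~\ref{lem:death}(ii) then applies to $|U|$ with $\lambda=1-5\eta$. Since $s_3-s_2\ge(1-\eps-o(1))x$, this gives the lemma.

The probability that some $m$-set spans at least $\eta m^2$ edges of $G(n,p)$ is at most $n^m2^{m^2}p^{\eta m^2}$. This sums to $o(1)$ over $m\ge\log n$ if $p=o(1)$, and over $m\ge n/x$ if $p\le n^{-1/3}$. We are thus done if $s_2\le n^{2/3}$. Otherwise we are in the dense case, with $d=\Omega(n^{2/3})$ and $s_2-s_0=O(d^{0.6})\le n^{2/3}$. It then only remains to count the edges of $\Gamma_{s_0}$ inside $U$ when $|U|\le\log n$.

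We use a standard switching argument. Condition on the degrees $X_v$, on the edges proposed in $(s_0,T]$ with their times, and on Builder's coin tosses. We may assume that $X_v=(1+o(1))d$ for all $v$, and that $\Delta(\Gamma_T)\le4T$. These data determine $U$ at all times, because the strategy uses $\Gamma_{s_0}$ only through its degrees. Meanwhile, $\Gamma_{s_0}$ is uniform among the graphs with these degrees that avoid the later edges.

Fix a graph $F$ on at most $\log n$ vertices, and an edge $uv$ of $F$. If $F\subseteq\Gamma_{s_0}$, there are $(1-o(1))dn$ ordered pairs $(u',v')$ with $u'v'\in\Gamma_{s_0}$, $u',v'\notin V(F)$ and $uu',vv'\notin\Gamma_T$. Replacing $uv,u'v'$ by $uu',vv'$ gives an admissible graph containing $F-uv$. Each such graph arises in at most $X_uX_v$ ways. By induction, $\Prob(F\subseteq\Gamma_{s_0})\le(2d/n)^{|E(F)|}$. There is at most one set $U$ of each size $m$, and $\sum_{m\ge n/x}2^{m^2}(2d/n)^{\eta m^2}=o(1)$, as required.
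\end{proof}

When $d=2$, we modify the requests made at time $s_3$. In this case $H$ is a disjoint union of paths, whose trivial paths are the vertices retired in Stage 1. Let $\ell=\lceil n/(\eps R)\rceil$, so that $1\ll\ell\ll n$ and $\ell=O(T)$. By disregarding at most $n/\ell\le\eps R$ edges, split the paths with more than $\ell$ vertices into nontrivial paths with at most $\ell$ vertices. Let $\mathcal P$ be the resulting partition of all vertices into paths. At time $s_3$, each end of a nontrivial path of $\mathcal P$ retires and makes one request, which only an edge leaving that path may answer. This adds at most $2\eps R$ to~\eqref{eq:count}.

\stage{Stage 4: waiting for the answers.}{until time $T$}
In this stage, Builder accepts only answers.

\begin{lemma}\label{lem:stage4}
A.a.s.\ all requests are answered by time $T$. In particular, a.a.s.\ $B_T$ has minimum degree at least $d$.
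\end{lemma}
\begin{proof}
By~\eqref{eq:maxdeg}, a request made at time $s_3$ can be answered by $n-O(T)$ fresh edges. It stays unanswered with probability at most $\exp(-(1-O(T/n))(\log n+\eps x))=o(1/n)$. Here we used that $T\le\sqrt n$ or $x\gg\log n$, by Lemma~\ref{lem:param}. We turn to the vertices retired by time $s_2$.

\emph{Sparse case.} As $d\le T^{1/3}$, Lemma~\ref{lem:param} gives $T\le2(\log n+y)$. By~\eqref{eq:maxdeg}, each vertex has received $O(\log n)$ proposals by time $s_1$. Given the past, it receives fewer than $d$ proposals in $(s_1,T]$ with probability at most
\[(1-T/n)^{-O(\log n)}q_d(T-s_1)\le\e^{s_1+O(T\log n/n)}q_d(T)=\frac1n\e^{s_1-y+o(y)},\]
by Lemma~\ref{lem:q}. By~\eqref{eq:survive}, the expected number of vertices retired in Stage 1 with an unanswered request is at most $\e^{-\eps y+o(y)}=o(1)$.

A vertex retired in Stage 2 makes at most $d-1$ requests. By Lemma~\ref{lem:q}, the expected number of vertices with fewer than $d-1$ proposals in $(s_2,T]$ is
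\[nq_{d-1}(T-s_2)\le\frac{2d}T\e^{2s_2-y}\le2\exp\Big(2s_2-y-\frac23\log T\Big).\]
This is $o(1)$, since $s_2=O(x^{1/3})$, while $y+\log T\ge x/d\ge x^{2/3}$ by Lemma~\ref{lem:param}.

\emph{Dense case.} If $v$ retires at time $s_1$ with $\xi_v=0$, then no edge at $v$ has been discarded. Its requests are answered provided $\deg_{\Gamma_T}(v)\ge d$, which a.a.s.\ holds for all $v$. If $\xi_v>0$, then $\delta(v)\le d-X_v\le L+3h$, and $\delta(v)\le4h$ unless $v$ is bad. For $d>\log^4n$, a.a.s.\ no vertex is bad, by~\eqref{eq:bad}. So the remaining vertices retired by time $s_2$ make at most $k$ requests each, where $k=\lceil2d^{0.6}\rceil$ if $d\le\log^4n$, and $k=4h$ otherwise.

In the first range, $\log(\log n+x)=O(\log\log n)$, and in the second it is $O(\log d)$. In both, Lemma~\ref{lem:param} gives $k\log(\log n+x)=o(x)$. As $T-s_2\ge\log n+x/2$, Lemma~\ref{lem:q} yields
\[nq_k(T-s_2)\le(\log n+x)^k\e^{-x/2}=o(1).\qedhere\]
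\end{proof}

By~\eqref{eq:count} and Lemmas~\ref{lem:stage1}--\ref{lem:stage3}, a.a.s.
\begin{equation}\label{eq:size}
|E(B_T)|\le\frac{dn}2+\frac n{2x}+(3\eps+o(1))R.
\end{equation}

\section{Proof of the upper bound: connectivity}\label{sec:conn}

The construction of $H$ does not look at an edge once one of its ends has retired. We may therefore expose this construction first and the answers afterwards. Consider the edges that were fresh at the first time $s$ at which one of their ends retired. Conditionally on the construction, their proposal times are independent, each uniform on its interval $(s,n]$. By~\eqref{eq:maxdeg} and Lemma~\ref{lem:lists}, the graph of answers is then $(44d/n)$-spread. Here and below, we cut a random graph short as soon as an a.a.s.\ property needed for its spread fails, which changes it with probability $o(1)$.

\begin{lemma}\label{lem:small}
There is a constant $\gamma>0$ such that a.a.s., for every set $W$ of at most $d-1$ vertices, all components of $B_T\setminus W$ have more than $\gamma n$ vertices.
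\end{lemma}

\begin{proof}[Proof for the case $d\ge3$]
Let $B'=B_T$ if $d$ is constant. If $d\to\infty$, let $B'$ be $B_T$ without the matching from Stage 3. The graph $B'$ is a union of at most five graphs, each $O(d/n)$-spread conditionally on the previous ones:
\begin{itemize}
\item in the dense case, the edges of Stage 1, which lie in $\Gamma_{s_1}$;
\item in the sparse case, the edges of step 1 of Stage 1 (Lemma~\ref{lem:greedy}), and those of its other steps (Lemma~\ref{lem:lists}, with lists held by the isolated vertices);
\item the edges added to $H$ in Stage 2 (Lemmas~\ref{lem:lists} and~\ref{lem:stage2});
\item for constant $d$, the matching from Stage 3 (Lemma~\ref{lem:greedy}, as $\Delta(\Gamma_{s_2})=O(n^{1/3})$);
\item the answers.
\end{itemize}
So $B'$ is $(Cd/n)$-spread for an absolute constant $C$.

Assume that $B_T$ has minimum degree at least $d$. Let $S$ be a component of $B_T\setminus W$ with $a\le\gamma n$ vertices, so that $a\ge2$. Put $w=|N_{B_T}(S)|\le d-1$ and $m=a+w\le2\gamma n$. Let $k$ be the number of edges of $B'$ meeting $S$. We claim that
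\[k\ge k_0:=\lceil\max(1.1m,\,ad/3)\rceil.\]
Clearly $k\ge a(d-1)/2\ge ad/3$. If $d\to\infty$, the first of these bounds also exceeds $1.1m$ for $a\ge3$, while $k\ge2d-3\ge1.1m$ for $a=2$. Let $d$ be constant. For $2\le a\le d$, we have $k\ge ad-\binom a2\ge1.1(a+d-1)$; by concavity, it suffices to check this at $a=2$ and $a=d$. For $a\ge d$, we have $k\ge(ad+w)/2\ge1.1(a+w)$, because $a(d-2.2)\ge1.2(d-1)$. This proves the claim.

For $\gamma$ small, the probability that such a set $S$ exists is therefore at most
\[\sum_{m=2}^{\lfloor2\gamma n\rfloor}\sum_{a=2}^m\binom nm\binom ma\binom{am}{k_0}\Big(\frac{Cd}n\Big)^{k_0}\le\sum_{m=2}^{\lfloor2\gamma n\rfloor}\left(\frac{2\e n}m\Big(\frac{3\e Cm}n\Big)^{1.1}\right)^m=o(1).\qedhere\]
\end{proof}

\begin{proof}[Proof for the case $d=2$]
Condition on the construction of $H$, and hence on $\mathcal P$. We may assume that $m=|\mathcal P|\le2R$, so that $m=o(n)$ and $m\ell=O(n)$. Implicit constants may depend on $\eps$ but not on $\gamma$. Each path of $\mathcal P$ makes two requests, a.a.s.\ all requests are answered, and the answers are $(C/n)$-spread with $C=88$. For $k\ge1$, put
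\[\eta_k=\min\Big\{\frac{(k+1)\ell}n,\,2\gamma\Big\},\qquad M_k=\frac{3Ck}n+(C\eta_k)^2,\qquad\rho_k=\frac{4\e mM_k}k.\]
Then $m\eta_k=O(k)$ and $\rho_k=O(m/n+\eta_k)$. Choose $\gamma$ so that $\rho_k\le1/2$ for all $k$. Note that $\rho_k\to0$ for each fixed $k$.

Fix a set $Q$ of at most $\eta_kn$ vertices, and $r\le2k+1$ requests made by vertices of $Q$. We sum over the number $a$ of edges that answer two of these requests. This shows that all $r$ requests are answered inside $Q$ with probability at most
\begin{equation}\label{eq:inside}
\sum_a\binom r{2a}r^a|Q|^{r-2a}\Big(\frac Cn\Big)^{r-a}\le2^r(C\eta_k)^{r-2\lfloor r/2\rfloor}M_k^{\lfloor r/2\rfloor}.
\end{equation}

Let $S$ be a component of $B_T\setminus W$ with $|S|\le\gamma n$, where $W$ is empty or $W=\{w\}$. It consists of some number $k$ of whole paths of $\mathcal P$, and possibly of end segments of the path $P\in\mathcal P$ that contains $w$. Answers leave the path of the requesting vertex, so $k\ge1$. We bound the probability of each of three possibilities, using~\eqref{eq:inside} and $\binom mk\le(\e m/k)^k$.

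First, suppose that $S$ contains an end of $P$. Then $2k+1$ requests are answered inside the union $Q$ of $P$ and the $k$ paths. Summing over the choices of $P$, its end and the $k$ paths gives at most
\[2m\binom mk2^{2k+1}C\eta_kM_k^k=O(k\rho_k^k).\]

Second, suppose that $S$ is the union of the $k$ paths, and that their $2k$ requests are answered inside $S$. This has probability at most $\binom mk4^kM_k^k\le\rho_k^k$.

Third, suppose that $S$ is the union of the $k$ paths, and that one of their requests is answered by an edge to $w$. This edge answers none of the other $2k-1$ requests, and these are answered inside $Q=S\cup\{w\}$. For $k\ge2$, the count in~\eqref{eq:inside} with this additional edge gives at most
\[\binom mk\cdot n\cdot2k\cdot\frac Cn\cdot2^{2k-1}C\eta_kM_k^{k-1}=O(k\rho_k^{k-1}).\]
For $k=1$, both answers must contain $w$, which has probability at most $mn(C/n)^2=o(1)$.

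By dominated convergence, the sum of these bounds over $k$ is $o(1)$.
\end{proof}

\stage{Stage 5: joining the large pieces.}{until time $T+1$, $O(1)$ accepted edges}
By Lemma~\ref{lem:small}, it remains to rule out that deleting at most $d-1$ vertices leaves two components of linear size.

If $d\to\infty$, no further edges are needed. Indeed, when $np\to\infty$, a union bound shows that a.a.s.\ $G(n,p)$ has an edge between any two disjoint sets of at least $\gamma n/2$ vertices. In the dense case, apply this to $\Gamma_{s_0}\subseteq B_T$. In the sparse case, apply it to the graph $\Gamma'$ of edges proposed during $(s_1,s_1+\sqrt d]$, which is part of step 1 of Stage 2. A.a.s.\ all but $o(n)$ vertices have $\delta(v)=d-1$ at time $s_1$ and degree at most $d/3$ in $\Gamma'$. These vertices stay in $U$ during the whole interval, so all edges of $\Gamma'$ between them are accepted. In both cases, a.a.s.\ $B_T$ has an edge between any two disjoint sets of more than $\gamma n$ vertices, and hence is $d$-connected.

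If $d$ is constant, Builder applies Lemma~\ref{lem:pieces} to $B_T$ with $j=d-1$ and $\eta=\gamma/(2d)$. For each pair of disjoint members of $\mathcal X$, Builder accepts the first edge between them proposed in $(T,T+1]$. There are $O(1)$ pairs, each joined by $\Omega(n^2)$ fresh edges, so a.a.s.\ all these edges are obtained. Now let $|W|\le d-1$. Any two components of $B_T\setminus W$ contain disjoint members of $\mathcal X$, so they are joined by an edge of $B_{T+1}$. Thus $B_{T+1}$ is $d$-connected.

By~\eqref{eq:size}, the final graph a.a.s.\ satisfies the bound~\eqref{eq:budget}. This proves part (a), and with it Theorem~\ref{thm:main}.\qed

\end{document}
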